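\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.2in, centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def \mca {{\mathcal A}}
\def \mcf {{\mathcal F}}
\def \mch {{\mathcal H}}
\def \mcm {{\mathcal M}}
\def \mco {{\mathcal O}}
\def \mcs {{\mathcal S}}
\def \mcv {{\mathcal V}}
\def \mcx {{\mathcal X}}
\def \mbb {{\mathbb B}}
\def \mbc {{\mathbb C}}
\def \mbr {{\mathbb R}}
\def \mbs {{\mathbb S}}
\def \mbz {{\mathbb Z}}
\def \supp {\operatorname{supp}}
\def \im {\operatorname{Im}}
\def \eps {\epsilon}
\def \la {\lambda}
\def \lap {\Delta}
\def \p {\partial}
\def \ha {\frac{1}{2}}

\begin{document}
\title[Exact cloaking for relativistic Schr\"odinger operators]{Exact cloaking and the characterization of scattering matrices for relativistic Schr\"odinger operators}
\author{Claude}
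\date{Autonomous unpublished manuscript}
\begin{abstract}
We characterize the scattering matrices of $(-\lap)^\ha + V(x)$ on $\mbr^3$ at a fixed energy, for real potentials with compact support. Unitarity, reciprocity and a Paley--Wiener bound are the only constraints, even if the potential is prescribed on a ball. In particular, every bounded real potential with compact support can be made exactly invisible by a smooth real coating of arbitrarily small thickness.
\end{abstract}
\maketitle

\section{Introduction}
Consider the relativistic Schr\"odinger operator
\begin{equation}\label{eq-ham}
H_V = (-\lap)^\ha + V(x)
\end{equation}
on $\mbr^3$, where $V$ is real-valued, bounded and compactly supported. It describes a massless particle in an external field, and also a single photon in a cloud of two-level atoms, see \cite{CLNOSS}. Fix an energy $\la>0$ outside the point spectrum $\sigma_p(H_V)$. By \cite{BeNe, Ume}, for each $\omega\in\mbs^2$ the outgoing generalized eigenfunction of $H_V$ has the asymptotics
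\[
e^{i\la x\cdot\omega} + e^{i\la|x|}|x|^{-1} f_V(\theta, \omega) + o(|x|^{-1}), \quad \theta = x/|x|, \quad |x|\to\infty.
\]
The scattering matrix is the operator on $L^2(\mbs^2)$ given by
\begin{equation}\label{eq-scat}
S_V(\la) g(\theta) = g(\theta) + \frac{i\la}{2\pi}\int_{\mbs^2} f_V(\theta, \omega) g(\omega)d\omega.
\end{equation}
Up to a sign and the antipodal map, it takes the incoming part of a solution to the outgoing part. Uhlmann and Wang \cite{UhWa} proved that for poly-homogeneous potentials, $S_V(\la)$ determines the asymptotic expansion of $V$ at infinity. This leaves the question of what $S_V(\la)$ says about $V$ in a bounded region. For compactly supported potentials, uniqueness at a fixed energy is posed as an open problem for fractional Laplacians in \cite[Section 1.3]{DGM}.

We answer this question together with the question of which operators are scattering matrices. Let $Y_\iota$, $\iota = (\ell, m)$, $|m|\leq\ell$, be an orthonormal basis of real spherical harmonics, where $\ell$ is the degree. We identify an operator on $L^2(\mbs^2)$ with its matrix in the basis $i^{-\ell}Y_\iota$. In this basis, the reciprocity relation $f_V(\theta,\omega) = f_V(-\omega,-\theta)$ says that $S_V(\la)$ is a symmetric matrix. Let $\mcs_\la(R)$ be the set of unitary symmetric matrices $S$ such that
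\begin{equation}\label{eq-pw}
|(S - I)_{\iota\iota'}| \leq C\frac{(\la R')^{\ell+\ell'}}{(2\ell+1)!!\,(2\ell'+1)!!} \quad \text{for some $C>0$ and $0<R'<R$.}
\end{equation}
We prove the following.

\begin{theorem}\label{thm-main}
Let $\la>0$ and $0<R_0<R$. Let $V_0\in L^\infty(\mbr^3)$ be real-valued and supported in $\{|x|\leq R_0\}$. An operator $S$ belongs to $\mcs_\la(R)$ if and only if there is a real-valued $W\in C_c^\infty(\{R_0<|x|<R\})$ such that
\[
\la\notin\sigma_p(H_{V_0+W}) \quad \text{and} \quad S_{V_0+W}(\la) = S.
\]
\end{theorem}

For $S = I$ we obtain exact cloaking: a smooth scalar coating in an arbitrarily thin shell makes the scattering amplitude vanish for all incident and all observation directions. In particular, there are non-zero transparent potentials in $C_c^\infty(\mbr^3)$. For $V_0 = 0$ we find that $\mcs_\la(R)$ is exactly the set of scattering matrices of smooth potentials with compact support in $B_R = \{|x|<R\}$. In general, the theorem says that $S_V(\la)$ places no restriction on $V$ in any given ball. Thus the problem in \cite{DGM} has a negative answer for \eqref{eq-ham}, and the conclusion of \cite{UhWa} cannot be improved to equality of the potentials on any bounded open set. The coating depends on $V_0, \la$ and $S$, and we do not estimate its size. It controls only the far field, so there is no conflict with uniqueness in the fractional Calder\'on problem \cite{GSU}.

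Let us compare with earlier work. For $-\lap+V$ on $\mbr^3$, the scattering matrix at one energy determines a compactly supported or exponentially decaying potential \cite{SyUh, Nov}, so exact cloaking by a bounded potential is impossible. The amplitude depends on four variables and the potential on three, and the characterization of scattering data in \cite{HeNo} involves non-linear compatibility conditions. The transparent potentials of Regge, Newton and Sabatier, and those of Grinevich and Novikov \cite{GrNo} in the plane, do not have compact support; see the review \cite{GrNo2}. The exact cloaks of \cite{GLU} are singular and anisotropic. Regular scalar coefficients can cloak approximately \cite{GKLU, AKLL}, or be invisible in finitely many directions \cite{BCN}. For fractional operators, compactly supported potentials are recovered from all large energies in \cite{DGM, CLNOSS}, and the reconstruction of their support by the factorization method is studied in \cite{Zil}.

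The proof has two parts. First, we approximate $S$ by using finitely many small resonant potentials. Then we remove the error with infinitely many thin oscillating layers, which accumulate on a sphere. Each layer corrects the entries of $S$ with $\ell, \ell'\leq N$. The error left in the higher entries is exponentially small when measured from a slightly larger sphere, so the iteration converges provided that the cost of a correction is $e^{o(N)}$. To achieve this cost, we use the fourth term of the Born series. To second order, an oscillating potential acts as a differential operator of high order. We choose such operators at $(N+1)^2$ points so that each one is invisible by itself, and we let them interact through the Green's function. This is where non-locality enters. For the Helmholtz equation, the matrix of Taylor coefficients of order $\leq M$ of the Green's function has rank $O(M^2)$. For $(-\lap)^\ha$ the rank is of order $M^3$, and $M = N^{0.7}$ is enough to carry all $(N+1)^2$ partial waves.

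Several ingredients have precedents. Producing a prescribed quadratic term from oscillations with non-negative weights, and iterating, goes back to Nash \cite{Nas}. Effective potentials of oscillating potentials are studied in \cite{Dro}. The first part of the proof is in the spirit of the closure theorem of \cite{CaSe}, and it uses the resonant scaling that defines point interactions \cite{AGHH}. Finitely many scattering coefficients are cancelled by a fixed point argument in \cite{BCN}.

Section \ref{sec-sca} reduces the problem to one about real symmetric forms. Section \ref{sec-app} contains the approximation, and Section \ref{sec-layer} treats a single layer. Theorem \ref{thm-main} is proved in Section \ref{sec-pf}. Two lemmas stated in Section \ref{sec-layer} are proved in Sections \ref{sec-osc} and \ref{sec-rank}.

\section{The scattering matrix}\label{sec-sca}
\subsection{Reduction to a real problem}\label{subsec-real}
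By scaling, we take $\la = 1$ from now on. All potentials are real, bounded and compactly supported in $B_R$, and $\langle f, g\rangle = \int fg$ is the bilinear pairing. With $j_\ell$ the spherical Bessel function, set
\[
h_\iota(x) = (2\ell+1)!!\, j_\ell(|x|)Y_\iota(x/|x|).
\]
Then $(\lap+1)h_\iota = 0$, and $h_\iota$ is the harmonic polynomial $|x|^\ell Y_\iota$ times an entire function of $|x|^2$. This function equals $1$ at the origin and tends to $1$ locally uniformly as $\ell\to\infty$. Let $\mch_N$ be the real span of the $h_\iota$ with $\ell\leq N$.

Let $Eg(x) = (2\pi)^{-3/2}\int_{\mbs^2}e^{ix\cdot\omega}g(\omega)d\omega$, so that $E(i^{-\ell}Y_\iota) = (2/\pi)^{1/2}h_\iota/(2\ell+1)!!$. The free outgoing resolvent is $K^+ = \mathrm{p.v.}(|D|-1)^{-1} + i\pi EE^*$. If $1\notin\sigma_p(H_V)$, then $1+K^+V$ is invertible on $L^2(B_R)$ by the limiting absorption principle \cite{BeNe}, and the formula for the amplitude in \cite{Ume} reads
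\begin{equation}\label{eq-S}
S_V(1) = I - 2\pi i E^*T_V^+E, \quad T_V^+ = V(1+K^+V)^{-1}.
\end{equation}
The operator $T_V^+$ is bounded on $L^2(\supp V)$ and symmetric for $\langle\cdot,\cdot\rangle$. Hence $S_V(1)$ is symmetric and satisfies \eqref{eq-pw}. It is unitary because $K^+-(K^+)^* = 2\pi iEE^*$. This proves the ``if'' part of Theorem \ref{thm-main}.

For the converse, we work with the real operator $K = \mathrm{p.v.}(|D|-1)^{-1} + t_0\pi EE^*$, where $t_0\in\mbr$ is chosen below. Integration in polar coordinates shows that $K$ is the convolution with
\begin{equation}\label{eq-k}
k(x) = \frac{1}{2\pi^2|x|^2} + \frac{(\frac{\pi}{2}+\operatorname{Si}|x|)\cos|x| + (\pi t_0 - \operatorname{Ci}|x|)\sin|x|}{2\pi^2|x|}.
\end{equation}
Here $\operatorname{Si} t$ and $\operatorname{Ci} t-\log t$ are entire functions. Since $(\lap+1)K = -1-|D|$, we have
\begin{equation}\label{eq-k4}
(\lap+1)k(x) = \pi^{-2}|x|^{-4}, \quad x\neq0.
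\end{equation}
The operator $KV$ is compact on $C(\overline{B_R})$ and on $L^2(B_R)$, and $1+KV$ has the same null space in both. We call $V$ \emph{regular} if this null space is trivial, and then we set
\[
T_V(f,g) = \langle V(1+KV)^{-1}f, g\rangle.
\]

\begin{lemma}\label{lm-real}
Let $S\in\mcs_1(R)$. There are $t_0\in\mbr$ and a real symmetric matrix $F$ with $|F_{\iota\iota'}|\leq C(R')^{\ell+\ell'}$ for which the following holds. If $V$ is regular and $T_V(h_\iota,h_{\iota'}) = F_{\iota\iota'}$ for all $\iota,\iota'$, then $1\notin\sigma_p(H_V)$ and $S_V(1) = S$.
\end{lemma}
\begin{proof}
The operator $\mathsf A = (I-S)/(2i)$ is compact and normal, and its non-zero eigenvalues $a$ satisfy $\im(1/a) = 1$. Choose $t_0$ so that $1-c\mathsf A$ is invertible, where $c = i-t_0$. Then
\[
\mathsf B = \mathsf A(1-c\mathsf A)^{-1} = \mathsf A + c\mathsf A(1-c\mathsf A)^{-1}\mathsf A
\]
is self-adjoint and symmetric, hence real. By the second expression, its entries obey the bound in \eqref{eq-pw}. Put $F_{\iota\iota'} = \ha(2\ell+1)!!(2\ell'+1)!!\,\mathsf B_{\iota\iota'}$.

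Let $V$ be as in the statement. If $u\in L^2$ and $(|D|-1)u = -Vu$, then the smooth function $\widehat{Vu}$ vanishes on $\mbs^2$. So $u = -KVu$, and $u = 0$ by regularity. Next, we have $\pi E^*V(1+KV)^{-1}E = \mathsf B$ and $K^+ = K+c\pi EE^*$. By the resolvent identity, $\mathsf A_V = \pi E^*T_V^+E$ satisfies $(1+c\mathsf B)\mathsf A_V = \mathsf B$. Therefore $\mathsf A_V = \mathsf A$, and \eqref{eq-S} gives $S_V(1) = S$.
\end{proof}

We fix $S, t_0$ and $F$ for the rest of the paper. We also fix radii
\[
\max(R_0,R')<R_1<R_2<R_3<R
\]
such that no $j_\ell$ vanishes on $[R_2,R_3]$. This is possible because the $j_\ell$ have only finitely many zeros in $(0,R]$ altogether.

\subsection{Adding a coating}\label{subsec-add}
We measure analytic functions on the Lie ball
\[
\mbb_r = \{x+iy\in\mbc^3: |x|^2+|y|^2+2|x\times y|<r^2\}.
\]
The following facts are classical, see \cite{Sic, Mor}. The set $\mbb_r$ is the ball of a norm on $\mbc^3$ which is Euclidean on $\mbr^3$ and is at most $\sqrt2|z|$. A homogeneous polynomial has the same supremum on $\mbb_r$ as on $B_r$. If $z\in\mbb_r$, $y\in\mbr^3$ and $|y|\geq r$, then $(z-y)\cdot(z-y)\neq0$.

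Let $\mco_r$ be the space of bounded holomorphic functions on $\mbb_r$, with the supremum norm $\|\cdot\|_r$. Then $\|h_\iota\|_r\leq C(\ell+1)r^\ell$ for $r\leq R$. For $s\in[R_2,R_3]$, the coefficient of $h_\iota$ in $h\in\mch_N$ is at most $Cs^{-\ell}\sup_{|y|=s}|h|$. Hence, uniformly in $N$,
\begin{equation}\label{eq-hsup}
\|h\|_r\leq C(s-r)^{-3}\sup_{|y|=s}|h(y)|, \quad r<s.
\end{equation}
Write $k_y = k(\cdot-y)$. For $z\in\mbb_r$ and $|y|>r$, the polynomial $w\mapsto(wz-y)\cdot(wz-y)$ has no zeros in $|w|\leq|y|/r$. So $(z-y)\cdot(z-y) = |y|^2(1-\zeta_1)(1-\zeta_2)$ with $|\zeta_j|<r/|y|$. It follows from \eqref{eq-k} and the triangle inequality that for real $y_0$ with $r<|y_0|\leq R$, the map $y\mapsto k_y\in\mco_r$ is holomorphic and satisfies
\begin{equation}\label{eq-ky}
\|k_y\|_r\leq C(|y_0|-r)^{-2} \quad \text{for } y\in\mbc^3,\ |y-y_0|\leq(|y_0|-r)/2.
\end{equation}

By a \emph{form} on $\mco_r$ we mean a bounded symmetric bilinear form $T$ which takes real values on functions that are real on $B_r$. We write $\|T\|_r$ for its norm and $\mcm(T)$ for the matrix $(T(h_\iota,h_{\iota'}))$. For $|x|,|y|>r$ we define the total field and the Green's function of $T$ by
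\begin{equation}\label{eq-uG}
u_f(x) = f(x)-T(f,k_x), \quad G(x,y) = k(x-y)-T(k_x,k_y).
\end{equation}
Let $p$ be a continuous potential with compact support in $\{r<|x|<r'\}$ such that $1+Gp$ is invertible on $C(\supp p)$. We then define a form on $\mco_{r'}$ by
\begin{equation}\label{eq-add}
T^p(f,g) = T(f,g)+\langle p(1+Gp)^{-1}u_f,u_g\rangle.
\end{equation}
If $T = T_V$ with $V$ regular and supported in $B_r$, then $u_f = (1+KV)^{-1}f$ and $G = (1+KV)^{-1}K$. The identity $1+K(V+p) = (1+KV)(1+Gp)$ shows that $V+p$ is regular and that $T_{V+p} = T^p$.

We will also need a version of Riesz's uniqueness theorem \cite{Rie}.
\begin{lemma}\label{lm-ucp}
Let $\mu$ be a finite measure with compact support. If $|x|^{-4}*\mu$ vanishes on a non-empty open set disjoint from $\supp\mu$, then $\mu = 0$.
\end{lemma}
\begin{proof}
Since $\lap|x|^{-2j} = 2j(2j-1)|x|^{-2j-2}$, all the functions $|x|^{-2j}*\mu$ with $j\geq2$ vanish on that set. By the Weierstrass theorem, so does the entire function $e^{-|x|^2}*\mu$. Hence $\mu = 0$.
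\end{proof}

\section{Approximation by resonant potentials}\label{sec-app}
Let $\mcx$ be the real Hilbert space of square integrable holomorphic functions on $\mbb_{R_1}$ which are real on $B_{R_1}$. A bounded symmetric form on $\mcx$ gives a form on $\mco_r$ for each $r\geq R_1$. We show that every compact symmetric form on $\mcx$ is a limit of forms $T_{V_0+W}$. The building block is a resonance with many vanishing moments. Let $K_0 = |D|^{-1}$, which has the kernel $(2\pi^2)^{-1}|x-y|^{-2}$.

\begin{lemma}\label{lm-ring}
For each $m\geq0$ there is a real $\phi_0\in C_c^\infty(B_2)$, orthogonal to all polynomials of degree $\leq m$, such that $K_0\phi_0$ has no zeros on $\supp\phi_0$ and such that, with $w_0 = -\phi_0/K_0\phi_0$, the number $-1$ is an algebraically simple eigenvalue of $K_0w_0$ on $C(\overline{B_2})$.
\end{lemma}
\begin{proof}
Let $n = 2m+2$, let $\mathcal R$ be the rotation by $2\pi/n$ about the third axis, and let $y_l = \mathcal R^l(1,0,0)$. Take a smooth radial $\varphi$ which is positive in $B_1$ and zero outside. For small $\sigma>0$, set
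\[
\phi_0(y) = \sum_{l=0}^{n-1}(-1)^l\varphi((y-y_l)/\sigma).
\]
We have $\phi_0\circ\mathcal R = -\phi_0$, whereas $-1$ is not an eigenvalue of $\mathcal R$ on polynomials of degree $\leq m$. This gives the orthogonality. Also, $K_0\phi_0(y_0+\sigma x) = \sigma(K_0\varphi(x)+O(\sigma^2))$ for $|x|\leq1$. So $w_0$ is smooth, non-positive and invariant under $\mathcal R$. Moreover $w_0(y_0+\sigma x) = -\sigma^{-1}v_\sigma(x)^2$, where $v_\sigma = v+O(\sigma^2)$ and $v = (\varphi/K_0\varphi)^{1/2}$.

Consider the self-adjoint operator $|w_0|^\ha K_0|w_0|^\ha$ on the functions with $f\circ\mathcal R = e^{2\pi ij/n}f$, $0\leq j<n$. Restricted to the first ball and rescaled, it becomes
\[
v_\sigma K_0v_\sigma+\frac{c_j\sigma^2}{2\pi^2}\,v\otimes v+O(\sigma^3), \quad c_j = \sum_{l=1}^{n-1}\frac{\cos(2\pi jl/n)}{4\sin^2(\pi l/n)} = c_0-\frac{j(n-j)}{2}.
\]
The compact operator $vK_0v$ on $L^2(B_1)$ has a positive kernel and the positive eigenfunction $vK_0\varphi$, with eigenvalue $1$. By the Perron--Frobenius theorem this eigenvalue is simple. So for each $j$ there is exactly one eigenvalue near $1$, and it has the form $e(\sigma)+c\,c_j\sigma^2+O(\sigma^3)$ with $e(\sigma)$ and $c>0$ independent of $j$. It equals $1$ for $j = n/2$ by construction, and $c_j\neq c_{n/2}$ for the other $j$. Hence for small $\sigma$ the null space of $1+K_0w_0$ is spanned by $K_0\phi_0$. The eigenvalue is algebraically simple because $\phi_0$ is a left eigenvector and $\langle K_0\phi_0,\phi_0\rangle>0$.
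\end{proof}

\begin{lemma}\label{lm-app}
Every compact symmetric form on $\mcx$ is a norm limit of forms $T_{V_0+W}$, where $W\in C_c^\infty(\{R_0<|x|<R_1\})$ is real and $V_0+W$ is regular.
\end{lemma}
\begin{proof}
We first make the potential regular. Let $\varphi\geq0$ be a non-zero test function in this shell. Suppose that $u_j+K(V_0+t_j\varphi)u_j = 0$, with $u_j$ real of norm one and $0\neq t_j\to0$. A subsequence converges to a non-zero solution of $u = -KV_0u$. Pairing the equation for $u_j$ with $V_0u$ gives $\langle\varphi u_j,u\rangle = 0$, so $u = 0$ on $\{\varphi>0\}$. By \eqref{eq-k4} and Lemma \ref{lm-ucp} we get $V_0u = 0$, and thus $u = 0$. This contradiction shows that $V_0+t\varphi$ is regular for small $t\neq0$.

Now let $V$ be regular and supported in $B_r$, where $R_0<r<R_1$. The form $T_V$ is compact on $\mcx$. By the spectral theorem and induction, it suffices to approximate $T_V\pm\mu\otimes\mu$, for any $\mu\in\mcx^*$, by forms $T_{V+p}$ with $p$ smooth and supported near a point $x_0$ such that $r<|x_0|<R_1$.

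We claim that the functionals
\begin{equation}\label{eq-mu}
\mu(f) = \sum_{|\alpha|\leq m}c_\alpha\p^\alpha u_f(x_0), \quad m\geq0,\ c_\alpha\in\mbr,
\end{equation}
are dense in $\mcx^*$. If they all annihilate $f$, then by analyticity $f = K\phi$ on $r<|x|<R_1$, where $\phi = V(1+KV)^{-1}f$. By \eqref{eq-k4},
\[
\pi^2((\lap+1)f)(\zeta\omega) = \int(\zeta^2-2\zeta\,\omega\cdot y+|y|^2)^{-2}\phi(y)dy, \quad r<\zeta<R_1,\ \omega\in\mbs^2.
\]
The left side is holomorphic for $|\zeta|<R_1$. The right side is holomorphic for $|\zeta|>r$ and tends to zero at infinity. By Liouville's theorem both vanish. So $\phi = 0$ by Lemma \ref{lm-ucp}, and $f = 0$. This proves the claim.

Let $\mu$ be as in \eqref{eq-mu} and $\phi_0$ as in Lemma \ref{lm-ring}. Choose real test functions $\varphi_\alpha$ supported in $\supp\phi_0$ with $\int\varphi_\alpha y^\beta dy = \alpha!\,\delta_{\alpha\beta}$ for $|\alpha|,|\beta|\leq m$. Let $K_\eps$ be the operator on $C(\overline{B_2})$ with kernel $\eps^2G(x_0+\eps y,x_0+\eps y')$. By \eqref{eq-k}, $K_\eps\to K_0$ in norm as $\eps\to0$. Set
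\[
\phi_\eps = \phi_0+\sum_{|\alpha|\leq m}c_\alpha\eps^{m+\ha-|\alpha|}\varphi_\alpha, \quad \psi_\eps = -K_\eps\phi_\eps, \quad w_\eps = \phi_\eps/\psi_\eps.
\]
For small $\eps$ we have $w_\eps\in C_c^\infty(B_2)$, and $w_\eps\to w_0$ uniformly. The operator $K_\eps w_\eps$ has the eigenvalue $-1$, with right and left eigenvectors $\psi_\eps$ and $\phi_\eps$. Because this eigenvalue is simple for $\eps = 0$,
\[
w_\eps(1+\zeta+K_\eps w_\eps)^{-1} = \frac{\phi_\eps\otimes\phi_\eps}{\zeta\langle\phi_\eps,\psi_\eps\rangle}+O(1)
\]
uniformly for small $\eps$ and small $\zeta\neq0$. Taylor's formula gives
\[
\langle\phi_\eps,u_f(x_0+\eps\,\cdot)\rangle = \eps^{m+\ha}\mu(f)+O(\eps^{m+1}\|f\|_\mcx).
\]
Take $\zeta = \pm\eps^{2m+3}/\langle\phi_\eps,\psi_\eps\rangle$ and $p(x) = \eps^{-1}(1+\zeta)^{-1}w_\eps((x-x_0)/\eps)$. Then $1+Gp$ is invertible, and the last term in \eqref{eq-add} equals
\[
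\eps^2\langle w_\eps(1+\zeta+K_\eps w_\eps)^{-1}u_f(x_0+\eps\,\cdot),u_g(x_0+\eps\,\cdot)\rangle = \pm\mu(f)\mu(g)+O(\eps^\ha\|f\|_\mcx\|g\|_\mcx).
\]
This is the required approximation.
\end{proof}

The next lemma provides a form with matrix $F$ whose total fields are close to the free ones in the shell $\Omega = \{R_2\leq|x|\leq R_3\}$.
\begin{lemma}\label{lm-base}
There is a compact symmetric form $T_*$ on $\mcx$ such that $\mcm(T_*) = F$ and
\[
|T_*(h,k_x)|\leq\frac14\sup_{|y|=s}|h(y)| \quad \text{for all } N,\ h\in\mch_N,\ x\in\Omega,\ s\in[R_2,R_3].
\]
\end{lemma}
\begin{proof}
Let $\mch$ be the closed span of the $h_\iota$ in $\mcx$. These functions are orthogonal by rotation invariance, and $\|h_\iota\|_\mcx\geq c_rr^\ell$ for every $r<R_1$. So $F$ defines a compact form on $\mch$. We write it as $\sum_j\pm\varphi_j\otimes\varphi_j$ with orthogonal $\varphi_j\in\mch$ tending to zero in norm.

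The functions $x\mapsto(\psi,k_x)_\mcx$ with $\psi\in\mch^\perp$ are dense in $C(\Omega;\mbr)$. Otherwise there would be a non-zero measure $\mu$ on $\Omega$ with $K\mu\in\mch$. Then $(\lap+1)K\mu = 0$ in $B_{R_1}$, which contradicts Lemma \ref{lm-ucp}. We may therefore add elements of $\mch^\perp$ to finitely many of the $\varphi_j$ so that, for these $j$, $(\varphi_j,k_x)_\mcx$ becomes as small as we wish on $\Omega$. This does not change the form on $\mch$. Given $\eps>0$, we obtain in this way $|T_*(h,k_x)|\leq\eps\|h\|_\mcx$ for $h\in\mch$ and $x\in\Omega$. We conclude by \eqref{eq-hsup} with $r = R_1$.
\end{proof}

\section{Scattering by a thin layer}\label{sec-layer}
Let $N$ be a large integer, and let $\kappa\in(0,1/100]$ be the constant given by Lemma \ref{lm-rank} below. We use the parameters
\begin{equation}\label{eq-par}
\begin{gathered}
n = (N+1)^2, \quad M = \lfloor N^{0.7}\rfloor, \quad \delta = (\log N)^{-\ha}, \quad d = N^{-\kappa},\\
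\eps = \exp(-N^{3/4}), \quad \rho = \exp(-N^{1-\kappa/2}), \quad \tau = \rho^4\eps^3.
\end{gathered}
\end{equation}
Note that $N^{CM} = \eps^{-o(1)}$ and $\eps = \rho^{o(1)}$. Let $r\geq R_2$ and $s = r+\delta$, and assume that $s+2/N\leq R_3$. The layer is
\[
\Sigma = \{x: ||x|-s|\leq1/N\}.
\]
Throughout this section, $T$ is a form on $\mco_r$ with $\|T\|_r\leq N$, and $G$ is its Green's function. All statements hold for sufficiently large $N$. The constants and the $o(\cdot)$ terms are uniform in $r$ and $T$. For a function $f$ and a matrix $Z$ we write
\[
[f] = \max_{|\alpha|\leq N}N^{-3|\alpha|}\sup_\Sigma|\p^\alpha f|, \quad |Z|_{r,N} = \max_{\ell,\ell'\leq N}r^{-\ell-\ell'}|Z_{\iota\iota'}|.
\]

Fix an even $\chi\in C_c^\infty((-1,1))$ such that $0\leq\chi\leq1$, $\chi = 1$ on $[-\ha,\ha]$, and $|\chi^{(j)}|\leq(Cj^{9/8})^j$ for $j\geq1$. We split $K = K^\flat+K^\sharp$, where $K^\flat$ has the kernel $k^\flat(x) = \chi(|x|/d)k(x)$, and we put $k^\sharp = k-k^\flat$ and $G^\sharp = G-K^\flat$. For $\ell\leq N$, let $v_\iota(x) = T(h_\iota,k_x)$ and $u_\iota = h_\iota-v_\iota$. By \eqref{eq-ky} and Cauchy's estimates,
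\begin{equation}\label{eq-slow}
[h_\iota]\leq N^Cs^\ell, \quad [v_\iota]\leq N^Cr^\ell, \quad |\p^\alpha k^\sharp(x-y)|+|\p^\alpha G^\sharp(x,y)|\leq N^{C+3|\alpha|},
\end{equation}
where the last bound holds on $\Sigma\times\Sigma$ for $|\alpha|\leq2N$.

\subsection{Three lemmas}
The first lemma describes the local effect of an oscillating potential. Let $\nu = (\nu_{\alpha\beta})$ be a family of real measures on the sphere $|x| = s$, indexed by $|\alpha|+|\beta|\leq N/\log N$, with $\nu_{\alpha\beta} = \nu_{\beta\alpha}$. Set
\[
Q_\nu(f,g) = \sum_{\alpha,\beta}\int\p^\alpha f\,\p^\beta g\,d\nu_{\alpha\beta}, \quad \|\nu\| = \sum_{\alpha,\beta}N^{C_0(|\alpha|+|\beta|+1)}|\nu_{\alpha\beta}|,
\]
where $|\nu_{\alpha\beta}|$ is the total variation and $C_0\geq3$. Then $|Q_\nu(f,g)|\leq\|\nu\|[f][g]$. For functions $W, U$ supported in $\Sigma$ and $p = \rho W+\rho^2U$, the Neumann series in $\rho$ reads $p(1+K^\flat p)^{-1} = \sum_{j\geq1}\rho^j\Theta_j$, with
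\[
\Theta_1 = W, \quad \Theta_2 = U-WK^\flat W, \quad \Theta_3 = WK^\flat WK^\flat W-UK^\flat W-WK^\flat U.
\]
We write $a\approx b$ if $a-b = O(N^{-cN})$ for some $c>0$.

\begin{lemma}\label{lm-osc}
For a suitable constant $C_0$ the following holds. There is a real symmetric differential operator $L$, depending only on $N$ and $s$, which commutes with rotations, has coefficients supported in $\Sigma$, and satisfies
\begin{equation}\label{eq-L}
\sup|Lf|\leq N^C[f], \quad \langle Lh_\iota,h_{\iota'}\rangle = 0 \text{ for all } \iota,\iota'.
\end{equation}
For every $\nu$ with $\|\nu\|\leq1$ there are real smooth $W_\nu,U_\nu$ supported in $\Sigma$ such that
\begin{enumerate}
\item $|\p^\alpha W_\nu|+|\p^\alpha U_\nu|\leq N^{C(|\alpha|+1)}$ for $|\alpha|\leq N$;
\item $|W_\nu-W_{\nu'}|+|U_\nu-U_{\nu'}|\leq N^C\|\nu-\nu'\|^\ha$;
\item if $[f],[g]\leq1$, the operators $\Theta_j$ formed from $W_\nu,U_\nu$ satisfy
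\[
\langle\Theta_1f,g\rangle\approx0, \quad \langle\Theta_2f,g\rangle\approx\langle Lf,g\rangle+Q_\nu(f,g), \quad \langle\Theta_3f,g\rangle\approx0.
\]
\end{enumerate}
\end{lemma}

The second lemma expresses the non-locality of $(-\lap)^\ha$. Its analogue for $-\lap$ is false.
\begin{lemma}\label{lm-rank}
There is $\kappa\in(0,1/100]$ such that for $|x_0| = |y_0| = s$ and $|x_0-y_0|\geq d$, the matrix $(\p_x^\alpha\p_y^\beta G(x_0,y_0))_{|\alpha|,|\beta|\leq M}$ has at least $10n$ singular values $\geq\exp(-N^{0.7})$.
\end{lemma}

These two lemmas are proved in Sections \ref{sec-osc} and \ref{sec-rank}. The third one finds a non-degenerate zero of a system of quadratic equations.

\begin{lemma}\label{lm-alg}
Let $\mcv_1,\dots,\mcv_n$ be finite dimensional Euclidean spaces, and let $\mcf$ be a symmetric set of pairs $(a,b)$ with $a\neq b$. For $(a,b)\in\mcf$, suppose that $G_{ba} = G_{ab}^t:\mcv_a\to\mcv_b$ has at least $3n$ singular values $\geq\sigma>0$. Then there are $e_a\in\mcv_a$ with $|e_a|\leq1$, and $f_a\in\mcv_a$ depending linearly on a real symmetric matrix $Y$, such that $|f_a|\leq9n^2\sigma^{-1}\max|Y_{bc}|$ and
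\[
G_{ba}e_a\cdot e_b = 0, \quad G_{ba}e_a\cdot f_b+G_{ba}f_a\cdot e_b = Y_{ab} \quad \text{for } (a,b)\in\mcf.
\]
\end{lemma}
\begin{proof}
Let $D_b$ be the Gram determinant of the vectors $G_{ba}e_a$, where $a$ runs over the indices with $(a,b)\in\mcf$. We maximize $\prod_bD_b$ over the compact set defined by $|e_a|\leq1$ and the first equation. The maximum is positive. Indeed, we can choose $e_1,e_2,\dots$ in turn. At each step, the first equation defines a subspace of codimension less than $n$, in which we only have to avoid finitely many proper subspaces.

Take a maximizer and an index $a$ that occurs in $\mcf$. Let $\mcv'\subset\mcv_a$ be the orthogonal complement of the vectors $G_{ab}e_b$. For $(a,b)\in\mcf$, let $A_b$ be $G_{ba}|_{\mcv'}$ followed by the projection onto the orthogonal complement of the $G_{ba'}e_{a'}$ with $a'\neq a$. Then $\|A_b\|\geq\sigma$, and $e_a$ is a unit vector which maximizes $\prod_b|A_be|^2$ on the unit ball of $\mcv'$. For a unit vector $e'\in\mcv'$ orthogonal to $e_a$, consider
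\[
\Pi(\theta) = \prod_b|A_b(e_a\cos\theta+e'\sin\theta)|^2.
\]
This is a trigonometric polynomial of degree $\leq2n$, and $0\leq\Pi\leq\Pi(0)$ on $\mbr$. Bernstein's inequality gives $|\Pi(\theta)-\Pi(0)|\leq(e^{2n|\theta|}-1)\Pi(0)$ for complex $\theta$, so $\Pi$ has no zeros in $|\theta|\leq1/(4n)$. If $A_be'\neq0$, the quadratic polynomial $|A_be_a+tA_be'|^2$ in $t = \tan\theta$ has a complex root of modulus $|A_be_a|/|A_be'|$. Hence $|A_be'|\leq8n|A_be_a|$, and therefore $|A_be_a|\geq\sigma/(9n)$.

Thus, for fixed $b$, each $G_{ba}e_a$ has distance at least $\sigma/(9n)$ from the span of the others. The vectors of the dual basis have length at most $9n/\sigma$. We use them to solve $G_{ba}e_a\cdot f_b = Y_{ab}/2$.
\end{proof}

\subsection{Correction of the scattering matrix}
The operator $L$ in Lemma \ref{lm-osc} is present for every $\nu$, and its effect is larger than the correction that the layer can make. Because of rotation invariance, however, this effect looks like that of a weak scatterer inside $B_r$. This will allow the preceding layer to cancel it.

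\begin{lemma}\label{lm-rad}
There is a real symmetric matrix $\mca(T)$, indexed by $\ell,\ell'\leq N$ and continuous in $T$, such that $|\mca(T)|_{r,N}\leq\rho$ and
\[
\rho^2\langle Lu_\iota,u_{\iota'}\rangle-\rho^4\langle G^\sharp Lu_\iota,Lu_{\iota'}\rangle = \mca(T)_{\iota\iota'}+o(\tau)s^{\ell+\ell'}.
\]
\end{lemma}
\begin{proof}
Suppose that $\phi$ is supported in $\Sigma$ and is a spherical harmonic of degree $\ell\leq N$ on each sphere. Then $K\phi$ has the same angular dependence, so it vanishes to order $\ell$ at the origin. By \eqref{eq-ky} and the Schwarz lemma in $\mbb_{s-2/N}$,
\begin{equation}\label{eq-sch}
\|K\phi\|_r\leq N^C(r/s)^\ell\sup|\phi|.
\end{equation}
Let $L'$ be either $L$ or $LK^\sharp L$. Both are symmetric, commute with rotations and satisfy $\sup|L'f|\leq N^C[f]$. By \eqref{eq-slow} and \eqref{eq-sch}, $\|KL'h_\iota\|_r\leq N^Cr^\ell$. Since $\langle L'h_\iota,v_{\iota'}\rangle = T(h_{\iota'},KL'h_\iota)$, we get
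\[
\langle L'u_\iota,u_{\iota'}\rangle = \langle L'h_\iota,h_{\iota'}\rangle+O(N^Cr^{\ell+\ell'}), \quad T(KLu_\iota,KLu_{\iota'}) = O(N^Cr^{\ell+\ell'}).
\]
In view of \eqref{eq-uG} and \eqref{eq-L}, the left side in the lemma is therefore
\begin{equation}\label{eq-rad}
-\rho^4\langle K^\sharp Lh_\iota,Lh_{\iota'}\rangle+O(\rho^2N^Cr^{\ell+\ell'}).
\end{equation}
The first term vanishes unless $\ell = \ell'$. For $\ell\leq Nd$, it is bounded by $\rho^4N^Cs^{2\ell}\leq\rho^3r^{2\ell}$. For $\ell>Nd$, we use that $Lh_\iota$ is an eigenfunction of the spherical Laplacian, and we move $j$ powers of this operator onto $k^\sharp$. The bounds on $\chi$ give
\[
|\langle K^\sharp Lh_\iota,Lh_{\iota'}\rangle|\leq N^Cs^{2\ell}\inf_{j\geq1}\Big(\frac{Cj^{9/8}}{\ell d}\Big)^{2j}\leq N^Cs^{2\ell}\exp(-c(Nd^2)^{8/9}) = o(\eps^3)s^{2\ell}.
\]
We define $\mca(T)$ to be the left side in the lemma, minus the first term of \eqref{eq-rad} when $\ell>Nd$.
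\end{proof}

\begin{lemma}\label{lm-layer}
Suppose in addition that
\begin{equation}\label{eq-H}
|T(h,k_x)|\leq\ha\sup_{|y|=s}|h(y)| \quad \text{for } h\in\mch_N,\ |x| = s.
\end{equation}
Then for each real symmetric matrix $Z$, indexed by $\ell,\ell'\leq N$, with $|Z|_{s,N}\leq1$, there is a real smooth $p_Z$ supported in $\Sigma$ such that $|\p^\alpha p_Z|\leq\rho^\ha$ for $|\alpha|\leq N^\ha$ and
\begin{equation}\label{eq-layer}
|\mcm(T^{p_Z})-\mcm(T)-\mca(T)-\tau Z|_{s,N}\leq\tau/2.
\end{equation}
The map $Z\mapsto p_Z$ is continuous in the supremum norm.
\end{lemma}
\begin{proof}
We write $u = s^{-\ell}u_\iota$ and $u' = s^{-\ell'}u_{\iota'}$, so that $[u],[u']\leq N^C$.

{\bf Step 1:} We choose the points and the operators at these points. By \eqref{eq-H} and the choice of $[R_2,R_3]$, the supremum of $\sum c_\iota s^{-\ell}u_\iota$ on the sphere $|x| = s$ is at least $c\max|c_\iota|$. Choose $z_1,\dots,z_n$ on this sphere to maximize $|\det(s^{-\ell}u_\iota(z_a))|$. By Cramer's rule, the Lagrange interpolation functions are bounded by $1$ on the sphere. So the inverse of this matrix has bounded entries. Hence there is a real symmetric $Y$, linear in $Z$, with
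\begin{equation}\label{eq-Y}
\sum_{a,b}Y_{ab}u(z_a)u'(z_b) = s^{-\ell-\ell'}Z_{\iota\iota'}, \quad |Y_{ab}|\leq N^C.
\end{equation}
Consider the functionals $f\mapsto\sum_{|\alpha|\leq M}c_\alpha\p^\alpha f(z_a)$ with real coefficients and the Euclidean norm of the coefficients. Let $\mcv_a$ be the subspace of those that annihilate $u_\iota$ and $G^\sharp Lu_\iota$ for all $\ell\leq N$. Its codimension is at most $2n$. Let $\mcf$ be the set of pairs with $|z_a-z_b|\geq d$. For such a pair, Lemma \ref{lm-rank} shows that the bilinear form $(e\otimes e')G$ on $\mcv_a\times\mcv_b$ has at least $6n$ singular values $\geq\exp(-N^{0.7})$. Take $e_a,f_a$ from Lemma \ref{lm-alg}, and put
\[
\tilde e_a = e_a-\eps f_a, \quad g_{ab} = (\tilde e_a\otimes\tilde e_b)G^\sharp.
\]
Since $|f_a|\leq N^{CM}$, we have $|\tilde e_a|\leq2$ and $|g_{ab}|\leq N^{CM}$. For $(a,b)\in\mcf$ we have $G^\sharp = G$ near $(z_a,z_b)$, so
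\begin{equation}\label{eq-gab}
g_{ab} = -\eps Y_{ab}+O(\eps^{3/2}), \quad (a,b)\in\mcf.
\end{equation}
Define $\nu_1$ by
\[
Q_{\nu_1}(f,g) = \eps\sum_a\big(f(z_a)\tilde e_a(g)+\tilde e_a(f)g(z_a)\big).
\]
Then $\|\nu_1\|\leq\eps N^{CM}\leq\ha$ and $Q_{\nu_1}(u,u') = 0$.

{\bf Step 2:} We prepare to cancel the short range terms of order $\rho^4$. Let $\Theta_4^1$ be the operator $\Theta_4$ formed from $W_{\nu_1},U_{\nu_1}$. Each of its terms contains between one and three factors $K^\flat$. Therefore
\[
\omega = \Theta_4^1(x,y)dxdy-\sum_{(a,b)\notin\mcf}(\eps^2g_{ab}+\eps^3Y_{ab})\delta_{(z_a,z_b)}
\]
is a symmetric measure on $\Sigma\times\Sigma$ of total variation at most $N^C$, supported in $|x-y|\leq3d$. In $\int f(x)g(y)d\omega$, replace $f$ and $g$ by their Taylor polynomials of degree $M_1 = \lceil Nd\log N\rceil$ at the point $z = s(x+y)/|x+y|$. The result is $Q_{\nu_2}(f,g)$ for a family $\nu_2$ with $\|\nu_2\|\leq N^{CM_1} = \rho^{-o(1)}$. The points $x,y$ are within $4d$ of $z$, while $u,u'$ are holomorphic and bounded by $e^{CNd}$ on the complex ball of radius $8d$ about $z$. Hence
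\begin{equation}\label{eq-nu2}
\int u(x)u'(y)d\omega-Q_{\nu_2}(u,u') = O(e^{CNd}2^{-M_1}) = o(\eps^3).
\end{equation}
We set
\[
\nu = \nu_1-\rho^2\nu_2, \quad p = p_Z = \rho W_\nu+\rho^2U_\nu.
\]
Here $\|\nu\|\leq1$. Part (1) of Lemma \ref{lm-osc} gives the bounds on $p_Z$, and it shows that $1+Gp$ is invertible. The $z_a$ and $e_a$ do not depend on $Z$, so $\nu_1$ is affine in $Z$. Part (2) then shows that $\omega$, $\nu_2$ and $p_Z$ are continuous in $Z$.

{\bf Step 3:} We compute $T^p$. We write $O^*(\rho^j)$ for $O(\rho^{j-o(1)})$. Let $\Theta = p(1+K^\flat p)^{-1}$ and $\tilde\Theta = p(1+Gp)^{-1}$. Both are $O^*(\rho)$ on $C(\Sigma)$, and
\begin{equation}\label{eq-born}
\tilde\Theta = \Theta-\Theta G^\sharp\Theta+\Theta G^\sharp\tilde\Theta G^\sharp\Theta.
\end{equation}
Let $\Lambda(f,g) = \langle Lf,g\rangle+Q_{\nu_1}(f,g)$. By part (2) of Lemma \ref{lm-osc}, $\Theta_4 = \Theta_4^1+O^*(\rho)$. So part (3) gives, for $[f],[g]\leq N^C$,
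\begin{equation}\label{eq-theta}
\langle\Theta f,g\rangle = \rho^2\Lambda(f,g)+\rho^4\big(\langle\Theta_4^1f,g\rangle-Q_{\nu_2}(f,g)\big)+O^*(\rho^5).
\end{equation}
In particular, $G^\sharp\Theta u = \rho^2w+O^*(\rho^4)$ uniformly on $\Sigma$, where
\[
w(x) = \Lambda(u,G^\sharp(x,\cdot)) = G^\sharp Lu(x)+\eps\sum_au(z_a)\tilde e_a(G^\sharp(x,\cdot)).
\]
By \eqref{eq-slow}, $[w]\leq N^C$. It follows that the third term in \eqref{eq-born} contributes $O^*(\rho^5)$ to $\langle\tilde\Theta u,u'\rangle$, and that the second contributes $-\rho^4\Lambda(w,u')+O^*(\rho^5)$. Since the $\tilde e_a$ annihilate $u'$, $G^\sharp Lu$ and $G^\sharp Lu'$, we have
\[
\Lambda(w,u') = \langle G^\sharp Lu,Lu'\rangle+\eps^2\sum_{a,b}g_{ab}u(z_a)u'(z_b).
\]
We combine this with \eqref{eq-theta}, \eqref{eq-gab} and the definition of $\omega$ to get
\[
\begin{split}
\langle\tilde\Theta u,u'\rangle ={}& \rho^2\langle Lu,u'\rangle-\rho^4\langle G^\sharp Lu,Lu'\rangle+\tau\sum_{a,b}Y_{ab}u(z_a)u'(z_b)\\
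&+\rho^4\Big(\int u(x)u'(y)d\omega-Q_{\nu_2}(u,u')\Big)+o(\tau).
\end{split}
\]
Now \eqref{eq-layer} follows from \eqref{eq-add}, \eqref{eq-Y}, \eqref{eq-nu2} and Lemma \ref{lm-rad}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-pf}
By Lemma \ref{lm-real}, it suffices to find a regular potential $V = V_0+W$ with $T_V(h_\iota,h_{\iota'}) = F_{\iota\iota'}$. Let $N_1$ be large and $N_{j+1} = \lceil N_j^{1+\kappa/4}\rceil$. Let $\delta_j,\rho_j,\tau_j$ be the parameters \eqref{eq-par} for $N = N_j$, and set
\[
r_1 = R_2, \quad s_j = r_j+\delta_j, \quad r_{j+1} = s_j+2/N_j.
\]
The $\delta_j$ decrease geometrically, so $\sup r_j<R_3$ if $N_1$ is large. Because $(1+\kappa/4)(1-\kappa/2)<1$, we have, uniformly in $j$ as $N_1\to\infty$,
\begin{equation}\label{eq-gain}
\rho_{j+1} = o(\tau_j), \quad N_{j+1}^2(r_{j+1}/s_{j+1})^{N_j} = o(\tau_{j+1}).
\end{equation}
Let $\mca_j$ be the map in Lemma \ref{lm-rad} for $N = N_j$ and $r = r_j$. Put $T_0 = T_*$ and $\rho_0 = \rho_1$. We will construct regular potentials $V_j$, $j\geq1$, supported in $B_{r_j}$, such that the forms $T_j = T_{V_j}$ satisfy
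\begin{equation}\label{eq-ind}
\|T_j-T_{j-1}\|_{r_j}\leq\rho_{j-1}^{1/3}, \quad |\mcm(T_j)+\mca_j(T_j)-F|_{s_j,N_j}\leq\tau_j/4.
\end{equation}

{\bf Step 1:} We construct $V_1$. Let $c_\iota(f) = \int_{\mbs^2}f_\ell Y_\iota$, where $f_\ell$ is the homogeneous part of degree $\ell$ in the Taylor series of $f$ at the origin. These functionals are continuous on $\mcx$. They are dual to the $h_\iota$, and $|c_\iota(f)|\leq Cr_1^{-\ell}\|f\|_{r_1}$. For a real symmetric $Z$ with $|Z|_{r_1,N_1}\leq\rho_1$, the form
\[
T_Z = T_*+\sum_{\ell,\ell'\leq N_1}Z_{\iota\iota'}\,c_\iota\otimes c_{\iota'}
\]
is compact on $\mcx$, and $\|T_Z-T_*\|_{r_1}\leq N_1^C\rho_1$. By Lemma \ref{lm-rad} and Brouwer's fixed point theorem, there is such a $Z$ with $Z = -\mca_1(T_Z)$. Then $\mcm(T_Z)+\mca_1(T_Z) = F$ for $\ell,\ell'\leq N_1$. Lemma \ref{lm-app} gives a regular $V_1 = V_0+W_1$, with $W_1\in C_c^\infty(\{R_0<|x|<R_1\})$, for which $T_1$ is so close to $T_Z$ that \eqref{eq-ind} holds with $j = 1$.

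{\bf Step 2:} Suppose that $V_1,\dots,V_j$ have been constructed. The first inequality in \eqref{eq-ind} gives $\|T_j\|_{r_j}\leq C$. Since $s_j-r_i\geq\delta_i$ for $i\leq j$, it also gives, together with \eqref{eq-hsup}, \eqref{eq-ky} and Lemma \ref{lm-base},
\[
|T_j(h,k_x)|\leq\Big(\frac14+C\sum_{i=1}^j\rho_{i-1}^{1/3}\delta_i^{-5}\Big)\sup_{|y|=s_j}|h(y)|, \quad h\in\mch_{N_j},\ |x| = s_j.
\]
So \eqref{eq-H} holds if $N_1$ is large, independently of $j$. Let $p_Z$ be the potentials given by Lemma \ref{lm-layer} for $T_j$. By \eqref{eq-add}, the form $T_j^{p_Z}$ on $\mco_{r_{j+1}}$ is continuous in $Z$, and $\|T_j^{p_Z}-T_j\|_{r_{j+1}}\leq N_j^C\rho_j^{1/2}\leq\rho_j^{1/3}$. Consider the map
\[
Z\mapsto Z-\tau_j^{-1}\big(\mcm(T_j^{p_Z})+\mca_{j+1}(T_j^{p_Z})-F\big),
\]
where all matrices are restricted to $\ell,\ell'\leq N_j$. Note that $(r_{j+1}/s_j)^{2N_j}\leq C$. By \eqref{eq-layer}, \eqref{eq-ind} and \eqref{eq-gain}, the norm $|\cdot|_{s_j,N_j}$ of the image is at most $\ha+\frac14+C\rho_{j+1}/\tau_j\leq1$. Hence the map has a fixed point $Z$. We set $p_j = p_Z$ and $V_{j+1} = V_j+p_j$.

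The matrix $\mcm(T_{j+1})+\mca_{j+1}(T_{j+1})-F$ now vanishes for $\ell,\ell'\leq N_j$, and its norm $|\cdot|_{r_{j+1},N_{j+1}}$ is at most $CN_{j+1}^2$. So its norm $|\cdot|_{s_{j+1},N_{j+1}}$ is at most $CN_{j+1}^2(r_{j+1}/s_{j+1})^{N_j}$. By \eqref{eq-gain}, this proves \eqref{eq-ind} for $j+1$.

{\bf Step 3:} We pass to the limit. We have $|\p^\alpha p_j|\leq\rho_j^{1/2}$ for $|\alpha|\leq N_j^{1/2}$, so $p = \sum_jp_j$ converges in $C^\infty$. The function $p$ and all the partial sums are bounded by $\rho_1^{1/2}$ and supported in $\{s_1-1/N_1\leq|x|\leq R_3\}$. On this set, the Green's function of $T_1$ defines an operator of norm at most $N_1^C$. Hence \eqref{eq-add}, applied to $T_1$, shows that $V = V_1+p$ is regular and that $T_j(h_\iota,h_{\iota'})\to T_V(h_\iota,h_{\iota'})$ for all $\iota,\iota'$. Each entry of $\mca_j(T_j)$ tends to zero, so by \eqref{eq-ind} this limit is $F_{\iota\iota'}$. Thus $W = W_1+p$ has all the properties stated in Theorem \ref{thm-main}. \qed

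\section{The oscillating potentials}\label{sec-osc}
This section contains the proof of Lemma \ref{lm-osc}. We use two standard facts. By Markov's inequality, a polynomial $q$ of degree $\leq N$ on an interval $I$ satisfies $\sup_I|q'|\leq2N^2|I|^{-1}\sup_I|q|$. By Poisson's formula, if the derivatives of order $J\geq4$ of a test function on $\mbr^3$ have $L^1$ norm at most $A$, then its Riemann sum over a cubic lattice of mesh $\ell_0$ differs from its integral by at most $CA\ell_0^J$.

\begin{proof}[Proof of Lemma \ref{lm-osc}]
The relation $\approx$ is not affected by factors $e^{CN}$, and $N^{Cj}\leq e^{CN}$ for $j\leq N/\log N$. We call a function $\phi$ \emph{slow} if $|\p^\alpha\phi|\leq e^{CN}N^{3|\alpha|}$ for $|\alpha|\leq N/2$ on the set where it is used.

{\bf Step 1:} We describe $W$. Let $y$ run over the lattice $N^{-8}\mbz^3$ and $\eta$ over $N^{12}(2\mbz+1)^3$. Put
\[
\gamma_t(x) = \exp(-tN^{18}|x|^2)\chi(4N^8|x|), \quad t = \tfrac14,\tfrac12,1.
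\]
Let $0\leq\mu(y,\eta)\leq2$ be even in $\eta$, and zero unless $||y|-s|\leq1/(2N)$ and $N^{16}/2\leq|\eta|\leq6N^{18}$. Define
\begin{equation}\label{eq-W}
W(x) = \sum_\eta w_\eta(x)e^{i\eta\cdot x}, \quad w_\eta(x) = \sum_y\mu(y,\eta)^\ha\gamma_{1/2}(x-y).
\end{equation}
Then $W$ is real and supported in $\Sigma$, the sums have at most $N^C$ terms, and $|\p^\alpha w_\eta|\leq N^{C+10|\alpha|}$ for $|\alpha|\leq N$. The function $U$ chosen below obeys the same bound.

Insert \eqref{eq-W} in $\langle\Theta_jf,g\rangle$, $j\leq3$. In each term, take as variables one point $x$ and the differences of consecutive points, and integrate by parts $N$ times in $x$. The kernels $k^\flat$ are not differentiated. Unless the frequencies $\eta$ in the term add up to zero, we gain a factor $(CN^{10}/N^{12})^N$. An odd number of frequencies cannot add up to zero, so $\langle\Theta_1f,g\rangle\approx0$ and $\langle\Theta_3f,g\rangle\approx0$.

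In $WK^\flat W$, only the pairs $\eta,-\eta$ remain. Two different bumps are at distance at least $N^{-8}/2$, where $|\p^\alpha k^\flat|\leq N^{C+10|\alpha|}$ for $|\alpha|\leq N$. Their interaction is $\approx0$, by integration by parts in one of the two points. For a single bump we have $k^\flat = k$, and we use
\[
\gamma_{1/2}(X+z/2)\gamma_{1/2}(X-z/2) = \gamma_1(X)\gamma_{1/4}(z)+O(e^{-cN^2}).
\]
With $P(X,z) = f(X+z/2)g(X-z/2)$, we obtain
\begin{equation}\label{eq-quad}
\langle WK^\flat Wf,g\rangle\approx\sum_{y,\eta}\mu(y,\eta)\iint\gamma_1(X-y)\gamma_{1/4}(z)k(z)e^{i\eta\cdot z}P(X,z)dXdz.
\end{equation}
The right side is linear in $\mu$. For $\mu = a(y)b(\eta)$ it equals $(I_a\otimes J_b)P$, where
\[
I_a\phi = \sum_ya(y)(\gamma_1*\phi)(y), \quad J_b\phi = \sum_\eta b(\eta)\int\gamma_{1/4}(z)k(z)e^{i\eta\cdot z}\phi(z)dz.
\]

{\bf Step 2:} For $|x| = s$ and $|\alpha|\leq N/\log N$, we find real weights $a = a_{x,\alpha}$, supported within $2N^{-5}$ of $x$, such that
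\begin{equation}\label{eq-a}
|a|\leq N^{C(|\alpha|+1)}, \quad I_a\phi\approx\p^\alpha\phi(x) \text{ for slow } \phi.
\end{equation}
Let $\square$ be the half-open cube of the grid $N^{-5}\mbz^3$ that contains $x$. For a polynomial $q$ of degree $\leq N$, Markov's inequality gives $\sup_\square|\p_jq|\leq2N^7\sup_\square|q|$. Since the lattice has mesh $N^{-8}$, it follows that $\sup_\square|q|\leq N^C\max|(\gamma_1*q)(y)|$, with the maximum over the lattice points in the interior of $\square$. By duality, there are weights on these points, with the stated bound, such that $I_aq = \p^\alpha q(x)$ for all such $q$. We take the weights of least Euclidean norm, which are Borel functions of $x$. On $\square$, a slow function differs from its Taylor polynomial of degree $\lfloor N/4\rfloor$ by at most $e^{CN}N^{-N/2}$. This proves \eqref{eq-a}.

{\bf Step 3:} For even $|\beta|\leq N/\log N$, we find a real constant $c_\beta$ and real even weights $b = b_\beta$, supported in $N^{16}\leq|\eta|\leq3N^{18}$, such that
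\begin{equation}\label{eq-b}
|b|+|c_\beta|\leq N^{C(|\beta|+1)}, \quad J_b\phi+c_\beta\phi(0)\approx\p^\beta\phi(0) \text{ for slow } \phi.
\end{equation}
First let $b$ be any smooth even function supported in $N^{16}/2\leq|\eta|\leq6N^{18}$, with $|\p^\alpha b|\leq e^{CN}N^{-14|\alpha|}$ for $|\alpha|\leq N$. Put $\phi_1 = \gamma_{1/4}\phi$. Then $\hat\phi_1$ and its gradient are bounded by $e^{CN}\min(1,N^{10}/|\xi|)^{\lfloor N/2\rfloor}$. The distribution $\hat k$ has order one and equals $(|\xi|-1)^{-1}$ off $\mbs^2$. So the region $|\xi|\geq N^{12}/2$ is negligible in Parseval's formula, and Poisson's formula in $\eta$ gives
\[
J_b\phi\approx(2\pi)^{-3}\int_{|\xi|\leq N^{12}}m_b(\xi)\hat\phi_1(\xi)d\xi, \quad m_b(\xi) = \frac{1}{8N^{36}}\int\frac{b(\eta)d\eta}{|\eta+\xi|-1}.
\]
Let $q$ be a polynomial of degree $\leq N/4$ whose coefficients of order $j$ are at most $e^{CN}N^{-12j}$. The same decay of $\hat\phi_1$ shows that
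\begin{equation}\label{eq-symb}
\text{if } m_b\approx q \text{ on } |\xi|\leq N^{12}, \text{ then } J_b\phi\approx q(D)\phi_1(0).
\end{equation}
For radial $b(\eta) = 8N^{36}\psi(|\eta|-1)/(4\pi|\eta|)$, integration over spheres gives
\begin{equation}\label{eq-mb}
m_b(\xi) = \int\psi(v)\Big(1+\frac{1}{2|\xi|}\log\frac{v+|\xi|}{v-|\xi|}\Big)dv = m_b(0)+\sum_{l\geq1}\frac{|\xi|^{2l}}{2l+1}\int\psi(v)v^{-2l}\frac{dv}{v}.
\end{equation}

Let $2\leq j\leq N/\log N$ be even. By Markov's inequality, the $j$-th coefficient of a polynomial of degree $\leq N$ is at most $2(2N^2)^j$ times its supremum on $[N^{-4},1]$. By duality, there is a real measure $\omega_j$ on $[1,N^2]$, of total variation at most $N^{Cj}$, with $\int t^{-2l}d\omega_j(t) = \delta_{lj}$ for $0\leq l\leq N$. Take
\[
\psi(v) = A_j\int\chi\Big(\frac{2v}{N^{16}t}-3\Big)d\omega_j(t).
\]
For a suitable $0<A_j\leq N^{Cj}$, the series \eqref{eq-mb} becomes $m_b(0)+|\xi|^{2j}$ plus terms with $l>N$. The sum of the latter is $\approx0$ for complex $|\xi|\leq2N^{12}$.

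If $\pi_0$ is a homogeneous polynomial of degree $j$, then $m_{\pi_0(\p)b} = \pi_0(\p)m_b\approx\pi_0(\p)|\xi|^{2j}$ on $|\xi|\leq N^{12}$. For a harmonic homogeneous polynomial $H$ of degree $j-2l$, Hobson's formula gives
\[
\lap^lH(\p)|\xi|^{2j} = 2^{j-2l}\frac{j!}{(2l)!}\lap^l(|\xi|^{4l}H),
\]
which is a positive integer multiple of $|\xi|^{2l}H$. Hence every homogeneous polynomial $q$ of degree $j$ equals $\pi_0(\p)|\xi|^{2j}$, with $\|\pi_0\|_{L^2(\mbs^2)}\leq\|q\|_{L^2(\mbs^2)}$. This norm is comparable to the size of the coefficients up to a factor $C^j$.

Finally, $\p^\beta\phi(0) = \p^\beta(e^{N^{18}|z|^2/4}\phi_1)(0) = q_\beta(D)\phi_1(0)$, where $q_\beta$ is a real even polynomial of degree $|\beta|$ with coefficients at most $N^{C|\beta|}$. We take $c_\beta = q_\beta(0)$ and realize each of the other homogeneous parts of $q_\beta$ as above. Then \eqref{eq-symb} gives \eqref{eq-b}.

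{\bf Step 4:} The weights in Steps 2 and 3 change sign, so we add a positive background, which produces $L$. Let
\[
a_*(y) = \chi(2N(|y|-s)), \quad b_*(\eta) = \chi(|\eta|/(6N^{18}))-\chi(|\eta|/N^{16}).
\]
These take values in $[0,1]$ and equal $1$ on the supports of the $a_{x,\alpha}$ and the $b_\beta$, respectively. By Poisson's formula, $I_{a_*}\phi\approx\int c_*\phi$ for slow $\phi$, where $c_* = N^{24}\gamma_1*a_*$. The function $c_*$ is radial and supported in $\Sigma$, and $|\p^\alpha c_*|\leq N^{C+3|\alpha|}$ for $|\alpha|\leq2N$. In the series \eqref{eq-mb} for $b_*$, the coefficient of $|\xi|^{2l}$ is at most $N^{C-30l}$. We apply \eqref{eq-symb}, expand the Gaussian, and use
\[
\lap^j(|z|^{2(j-l)}\phi)(0) = \frac{(2j+1)!}{(2l+1)!}\lap^l\phi(0).
\]
This gives
\[
J_{b_*}\phi\approx\sum_{l\leq N/8}m_l\lap^l\phi(0), \quad |m_l|\leq\sum_{j\geq l}N^{C-30j}N^{20(j-l)}\leq2N^{C-30l}.
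\]
Define $U_* = \sum_lm_l(-1-\lap/4)^lc_*$, and define $L$ by
\[
\langle Lf,g\rangle = \int U_*fg-\sum_{l\leq N/8}m_l\int c_*(X)\lap_z^lP(X,0)dX.
\]
Then $L$ is real and symmetric, and it commutes with rotations. The bounds on $m_l$ and $c_*$ give $\sup|Lf|\leq N^C[f]$. If $f$ and $g$ solve the Helmholtz equation, then $\lap_zP = (-1-\lap_X/4)P$, so $\langle Lf,g\rangle = 0$. This proves \eqref{eq-L}.

{\bf Step 5:} Derivatives of $f$ and $g$ correspond to $\ha\p_X\pm\p_z$ acting on $P$. So we can write
\[
Q_\nu(f,g) = \sum_{\alpha,\beta}\int\p_X^\alpha\p_z^\beta P(x,0)d\tilde\nu_{\alpha\beta}(x).
\]
Here $\tilde\nu$ is linear in $\nu$, only even $|\beta|$ occur because $\nu$ is symmetric, and the total variation of the terms of order $j$ increases by a factor of at most $2^j$. Let $W_\nu$ be given by \eqref{eq-W} with
\[
\mu(y,\eta) = a_*(y)b_*(\eta)-\sum_{\alpha,\beta}\int a_{x,\alpha}(y)b_\beta(\eta)d\tilde\nu_{\alpha\beta}(x),
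\]
and let
\[
U_\nu = U_*+\sum_{\alpha,\beta}c_\beta\sum_y\gamma_1(\cdot-y)\int a_{x,\alpha}(y)d\tilde\nu_{\alpha\beta}(x).
\]
The constants in \eqref{eq-a} and \eqref{eq-b} do not depend on $C_0$. If $C_0$ is large, then $|\mu-a_*b_*|\leq\|\nu\|$, and so $0\leq\mu\leq2$. Parts (1) and (2) follow, because $\mu$ and $U_\nu$ are affine in $\nu$. For the statement about $\Theta_2$, we insert $\mu$ in \eqref{eq-quad} and apply the formulas for $J_b$ in the variable $z$. The resulting functions $\p_z^\beta P(X,0)$ and $m_l\lap_z^lP(X,0)$ are slow, so we can then apply the formulas for $I_a$ in $X$. We get $\langle\Theta_2f,g\rangle\approx\langle Lf,g\rangle+Q_\nu(f,g)$.
\end{proof}

\section{The rank of the Green's function}\label{sec-rank}
It remains to prove Lemma \ref{lm-rank}. We first obtain a lower bound near the diagonal from positivity, and then we move it to $(x_0,y_0)$ by analytic continuation of a determinant.

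\begin{proof}[Proof of Lemma \ref{lm-rank}]
By \eqref{eq-k4} and \eqref{eq-ky},
\[
H(x,y) = \pi^2(\lap_x+1)G(x,y) = |x-y|^{-4}+H'(x,y),
\]
where $H'$ is holomorphic and bounded by $N^C$ for complex $x,y$ within $\delta/4$ of the sphere of radius $s$. Let $y(\theta)$, $0\leq\theta\leq\theta_0$, be a shortest arc on this sphere from $x_0$ to $y_0$, parametrized by length. Choose $\theta_1\leq\theta_0$ with $|y(\theta_1)-x_0| = d$, and choose coordinates so that $x_0-y(\theta_1) = (0,0,d)$. Let $m = \lceil(100n)^{1/3}\rceil$. For $j\in\{0,\dots,m-1\}^3$, put
\[
a_j = \frac{d}{100m}(j_1,j_2,j_3), \quad b_j = \frac{d}{100m}(j_1,j_2,-j_3).
\]
These vectors have length at most $d/50$. Consider the $m^3\times m^3$ matrix
\[
\mathsf H(\theta) = \big(H(x_0+a_j,y(\theta)+b_{j'})\big)_{j,j'}.
\]

We begin with $\theta = \theta_1$. For $z = (z',z_3)$ with $z_3>0$, we have
\[
|z|^{-4} = \frac{1}{4\pi}\int_{\xi\in\mbr^2,\ t>|\xi|}e^{i\xi\cdot z'-tz_3}(t^2-|\xi|^2)^\ha d\xi dt.
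\]
This is elementary for $z' = 0$. It follows for small imaginary $z'$ by Lorentz invariance, and then in general by analytic continuation. So the quadratic form of the part of $\mathsf H(\theta_1)$ that comes from $|x-y|^{-4}$ is
\[
\frac{1}{4\pi d^4}\int_{t>|\xi|}\Big|\sum_jc_j\exp\Big(\frac{i\xi_1j_1+i\xi_2j_2-tj_3}{100m}\Big)\Big|^2e^{-t}(t^2-|\xi|^2)^\ha d\xi dt.
\]
Restrict the integral to $|\xi_1|,|\xi_2|\leq m$ and $2m\leq t\leq3m$. The sum is a polynomial of degree less than $m$ in each of three variables, which run over two fixed arcs and a fixed interval. The coefficients of such a polynomial are at most $C^m$ times its $L^2$ norm on that set. Hence the form is at least $e^{-Cm}\sum|c_j|^2$.

Next, expand $H'$ in $x$ about $x_0$ up to degree $\lfloor m/2\rfloor$. This writes its part of $\mathsf H(\theta_1)$ as a matrix of rank at most $m^3/10$, plus an error of norm at most $N^C(Cd/\delta)^{m/2}$. The error is $o(e^{-Cm})$ because $d/\delta\to0$. Thus $\mathsf H(\theta_1)$ has at least $20n$ singular values $\geq e^{-Cm}$. By the Cauchy--Binet formula, some $20n\times20n$ minor $D(\theta)$ of $\mathsf H(\theta)$ satisfies
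\begin{equation}\label{eq-minor}
|D(\theta_1)|\geq e^{-Cmn}.
\end{equation}

For $\theta_1\leq t\leq\theta_0$, let $\varrho(t) = c\min(t,\delta,d+\theta_0-t)$, where $c\leq1/100$ is a small constant. Since $|y(t)-x_0|\geq2t/\pi$ and $t\geq d$, the entries of $\mathsf H$ are holomorphic and bounded by $N^C$ on the disc $|\theta-t|\leq9\varrho(t)$. So $|D|\leq e^{mn}$ there. Define $A(t)\geq0$ by
\[
\max_{|\theta-t|\leq\varrho(t)}|D(\theta)| = e^{mn-A(t)}.
\]
Hadamard's three circles theorem with the radii $\varrho(t),3\varrho(t),9\varrho(t)$ gives $A(t)\leq2A(t')$ whenever $|t-t'|\leq\varrho(t)$. We can go from $\theta_0$ to $\theta_1$ in at most $C_1(\log(1/d)+1/\delta)\leq2C_1\kappa\log N$ such steps, where $C_1$ does not depend on $\kappa$. We now fix $\kappa\leq1/100$ so that $2C_1\kappa\leq1/100$. By \eqref{eq-minor}, $A(\theta_0)\leq CN^{1/100}mn$.

Hence there is a complex $\theta$ with $|\theta-\theta_0|\leq d/100$ and $|D(\theta)|\geq\exp(-CN^{1/100}mn)$. If $\sigma_1\geq\sigma_2\geq\cdots$ are the singular values of $\mathsf H(\theta)$, then $|D(\theta)|\leq\sigma_1^{10n}\sigma_{10n}^{10n}$ and $\sigma_1\leq N^C$. Since $m\leq CN^{2/3}$, we get
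\[
\sigma_{10n}\geq\exp(-N^{0.68}).
\]

The points at which $H$ is evaluated in $\mathsf H(\theta)$ are within $d/25$ of $x_0$ and $y_0$, while $H$ is holomorphic and bounded by $N^C$ for $|x-x_0|,|y-y_0|\leq d/5$. Replace $H$ by its Taylor polynomial at $(x_0,y_0)$ of degree $M-2$ in each of $x$ and $y$. This changes $\mathsf H(\theta)$ by at most $N^C5^{-M} = o(\exp(-N^{0.68}))$ in norm. The new matrix has the form $\mathsf P\mathsf G\mathsf P'$, where $\mathsf G$ is the matrix in the statement of the lemma and $\|\mathsf P\|,\|\mathsf P'\|\leq N^C$. Therefore the $10n$-th singular value of $\mathsf G$ is at least $N^{-C}\exp(-N^{0.68})\geq\exp(-N^{0.7})$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, H. Holden. {\em Solvable models in quantum mechanics.} Springer, 1988.
\bibitem{AKLL} H. Ammari, H. Kang, H. Lee, M. Lim. {\em Enhancement of near-cloaking. Part II: the Helmholtz equation.} Comm. Math. Phys. 317 (2013).
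\bibitem{BeNe} M. Ben-Artzi, J. Nemirovsky. {\em Remarks on relativistic Schr\"odinger operators and their extensions.} Ann. Inst. H. Poincar\'e Phys. Th\'eor. 67 (1997).
\bibitem{BCN} A.-S. Bonnet-Ben Dhia, L. Chesnel, S. A. Nazarov. {\em Non-scattering wavenumbers and far field invisibility for a finite set of incident/scattering directions.} Inverse Problems 31 (2015).
\bibitem{CaSe} M. Camar-Eddine, P. Seppecher. {\em Closure of the set of diffusion functionals with respect to the Mosco-convergence.} Math. Models Methods Appl. Sci. 12 (2002).
\bibitem{CLNOSS} G. Covi, M. Lassas, M. Nursultanov, L. Oksanen, M. Salo, J. C. Schotland. {\em Inverse scattering for single photons in quantum optics.} arXiv:2609.03726.
\bibitem{DGM} S. Das, T. Ghosh, S. Ma. {\em Inverse scattering for the fractional Schr\"odinger equation.} arXiv:2509.12685.
\bibitem{Dro} A. Drouot. {\em Scattering resonances for highly oscillatory potentials.} Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).
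\bibitem{GSU} T. Ghosh, M. Salo, G. Uhlmann. {\em The Calder\'on problem for the fractional Schr\"odinger equation.} Anal. PDE 13 (2020).
\bibitem{GKLU} A. Greenleaf, Y. Kurylev, M. Lassas, G. Uhlmann. {\em Approximate quantum cloaking and almost-trapped states.} Phys. Rev. Lett. 101 (2008).
\bibitem{GLU} A. Greenleaf, M. Lassas, G. Uhlmann. {\em On nonuniqueness for Calder\'on's inverse problem.} Math. Res. Lett. 10 (2003).
\bibitem{GrNo} P. G. Grinevich, R. G. Novikov. {\em Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials.} Comm. Math. Phys. 174 (1995).
\bibitem{GrNo2} P. G. Grinevich, R. G. Novikov. {\em Transparent scatterers and transmission eigenvalues.} arXiv:2407.16451.
\bibitem{HeNo} G. M. Henkin, R. G. Novikov. {\em The $\bar\partial$-equation in the multidimensional inverse scattering problem.} Russian Math. Surveys 42 (1987).
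\bibitem{Mor} M. Morimoto. {\em Analytic functionals on the sphere.} Transl. Math. Monogr. 178, Amer. Math. Soc., 1998.
\bibitem{Nas} J. Nash. {\em $C^1$ isometric imbeddings.} Ann. of Math. 60 (1954).
\bibitem{Nov} R. G. Novikov. {\em The inverse scattering problem at fixed energy for the three-dimensional Schr\"odinger equation with an exponentially decreasing potential.} Comm. Math. Phys. 161 (1994).
\bibitem{Rie} M. Riesz. {\em Int\'egrales de Riemann--Liouville et potentiels.} Acta Sci. Math. (Szeged) 9 (1938).
\bibitem{Sic} J. Siciak. {\em Holomorphic continuation of harmonic functions.} Ann. Polon. Math. 29 (1974).
\bibitem{SyUh} J. Sylvester, G. Uhlmann. {\em A global uniqueness theorem for an inverse boundary value problem.} Ann. of Math. 125 (1987).
\bibitem{UhWa} G. Uhlmann, Y. Wang. {\em Recovering asymptotics of potentials from the scattering of relativistic Schr\"odinger operators.} arXiv preprint, August 2025.
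\bibitem{Ume} T. Umeda. {\em Generalized eigenfunctions of relativistic Schr\"odinger operators I.} Electron. J. Differential Equations 2006, No. 127.
\bibitem{Zil} D. Zilberberg. {\em Reconstruction of the support of an inhomogeneity for the fractional Helmholtz equation.} arXiv:2604.26154.
\end{thebibliography}

\end{document}
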